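# Pressure and surface tension of an active liquid beyond first order: exact equivalence in the unified coloured noise approximation and its breakdown in the full dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the kinetic, free-energy and mechanical definitions of pressure and surface tension for interacting particles driven by Gaussian coloured noise. They were known to agree to first order in the persistence time $\tau$, and exactly for harmonic forces. Within the unified coloured noise approximation we prove that they agree at every $\tau$. For repulsive finite-range interactions the pressures converge, at every density, to one continuous equation of state that does not depend on the wall. For the dynamics without approximation, thermal noise included, we express all mean forces through order $\tau^2$ as the gradient of an explicit free energy plus one further term. This term is not a gradient near any non-quadratic potential, and it gives a non-zero work when a rectangular container is deformed cyclically. Thus the true pressure and surface tension have, in general, no common thermodynamic potential beyond first order.

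## I. Introduction

The pressure of a fluid in equilibrium can be found from the virial theorem, from the free energy, or from the work needed to strain the sample. All three give the same number, and the same is true of the surface tension. For self-propelled particles even the existence of an equation of state depends on the model [1]. It is therefore of interest to know how far one potential can generate the mechanical properties of an active fluid.

Marini Bettolo Marconi, Maggi and Melchionna [2] studied this question for particles driven by Ornstein–Uhlenbeck noise. They used the stationary distribution of the unified coloured noise approximation (UCNA) [3,4] and showed that the three routes agree to first order in $\tau$. Their argument stops there because it expands the inverse of a many-body friction matrix. Agreement at all $\tau$ was later obtained for harmonic dumbbells in a harmonic trap [5]. For general interactions, later work used effective pair potentials and found different thermodynamic and mechanical pressures [6,7].

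For the dynamics without approximation, expansions of the stationary state in $\tau$ are available [8–10]. They show that the UCNA fails at order $\tau^2$, where the distribution becomes non-local. It is also known that active systems can deliver work in cycles of wall position and stiffness [11], and that such work is the flux of a curvature in parameter space [12]. To our knowledge, these studies do not decide at which order pressure and surface tension cease to derive from a common potential.

Our aim is to settle both matters. In the UCNA the restriction to first order can be removed completely, also in the thermodynamic limit. In the full dynamics first order is the best possible, whichever free energy is used.

Section II defines the model. Sections III–V derive the three routes at arbitrary $\tau$, and Section VI takes the thermodynamic limit. Section VII treats the full dynamics, and Section VIII concludes. The longer proofs are in the appendices.

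## II. Model equations

Let $x=(\mathbf r_1,\dots,\mathbf r_N)$ be the positions of $N$ particles in $d$ dimensions. With unit friction,

$$\dot x=v-\nabla U(x)+\sqrt{2T_t}\,\eta,\qquad \tau\dot v=-v+\sqrt{2T_a}\,\eta', \tag{1}$$

where $\eta,\eta'$ are independent unit white noises and $U=\sum_i u(\mathbf r_i)+\sum_{i<j}w(\mathbf r_{ij})$. We put $T=T_t+T_a$. The UCNA distribution of Ref. [2] is

$$P(x)\propto\det\Gamma\;e^{-(U+\tau|\nabla U|^2/2)/T},\qquad \Gamma=1+\tau\nabla\nabla U. \tag{2}$$

Sections II–VI use the following assumptions, in which $c$ and $C$ denote positive constants.

* Each Cartesian direction is either confined or periodic, with period larger than $2R$.
* The potential $u\ge0$ has a locally Lipschitz gradient, grows at least linearly in the confined directions, and obeys $|\nabla u|\le C(1+u)$.
* The pair potential $w$ is even and continuous with values in $[0,\infty]$. It is positive at the origin, finite elsewhere, and zero for $|\mathbf r|\ge R$. Its gradient is locally Lipschitz where $w$ is finite, and for $|\mathbf r'-\mathbf r|\le|\mathbf r|/2$,

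$$|\mathbf r||\nabla w(\mathbf r')|+|\mathbf r|^2|\nabla\nabla w(\mathbf r')|\le C\,[w(\mathbf r)+\mathbb 1_{|\mathbf r|\le2R}]. \tag{3}$$

Smooth soft spheres and the Weeks–Chandler–Andersen potential are included.

Define

$$E(x,y)=U(x)+\frac{|x-y|^2}{2\tau},\qquad \Phi(y)=\min_xE(x,y). \tag{4}$$

The function $\Phi$ is Moreau's envelope of $U$ [13], whose Gibbs measure is used in proximal sampling [14]. The variable $y$ corresponds to $x+\tau v$, the position shifted by the active impulse [15]. For $T_t=0$, the first of Eqs. (1) is $\dot x=-\nabla_xE$.

Since $\Phi-|y|^2/2\tau$ is concave, $\Phi$ is locally Lipschitz and differentiable almost everywhere. At a point of differentiability, $E(x,\cdot)$ touches $\Phi$ from above for any minimiser $x$. Hence the minimiser $X(y)$ is unique, and

$$\nabla\Phi(y)=\frac{y-X}{\tau}=\nabla U(X). \tag{5}$$

We set

$$Z=\frac1{N!}\int dy\,e^{-\Phi(y)/T},\qquad F=-T\ln Z. \tag{6}$$

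In periodic directions $y$ runs over one cell. Brackets denote averages with this weight, with $x=X(y)$. All averages below converge, because $\Phi$ grows at least linearly in the confined directions.

Let $\mathcal M$ be the set of $x$ that minimise $E(\cdot,y)$ for some $y$. The map $x\mapsto x+\tau\nabla U(x)$ sends $\mathcal M$ onto the whole space, and almost every $y$ has one preimage. Its Jacobian matrix is $\Gamma$, which is non-negative on $\mathcal M$. By the area formula, *the law of $X$ is the distribution (2) restricted to $\mathcal M$*.

If $\Gamma\ge0$ everywhere, then $E$ is convex in $x$ and $\mathcal M$ is the whole space. In that case (6) is exactly the partition function of Ref. [2], up to the factor $1/N!$. This covers every potential with bounded second derivatives when $\tau$ is small enough.

When $\Gamma$ has negative eigenvalues, the UCNA needs a prescription. Earlier work used $|\det\Gamma|$ or an empirical correction [2,7]. We keep the restriction to $\mathcal M$, which selects the lowest minimum of $E$.

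## III. Kinetic approach: the virial equation

By (5), an integration by parts gives

$$\langle S(y)\cdot\nabla U(x)\rangle=T\langle\nabla\cdot S(y)\rangle \tag{7}$$

for every Lipschitz vector field $S$ with the periodicity of the cell. Define

$$\Pi_{\alpha\beta}=NT\delta_{\alpha\beta}-\tau\Big\langle\sum_i\partial_{i\alpha}U\,\partial_{i\beta}U\Big\rangle-\Big\langle\sum_{i<j}r_{ij,\beta}\,\partial_\alpha w(\mathbf r_{ij})\Big\rangle. \tag{8}$$

For a confined direction $\beta$, choose $S_{i\alpha}=y_{i\beta}$, with the other components zero. Inserting $y=x+\tau\nabla U$ in (7) gives

$$\Big\langle\sum_i r_{i\beta}\,\partial_\alpha u(\mathbf r_i)\Big\rangle=\Pi_{\alpha\beta}. \tag{9}$$

The left side is minus the virial of the wall forces. The Clausius pressure is therefore $p_v=\mathrm{Tr}\,\Pi/(dV)$.

Suppose that $U$ is $C^2$ and $\Gamma$ is uniformly positive. Then $\partial X/\partial y=\Gamma^{-1}$, and applying (7) to the components of $y-X(y)$ gives

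$$T\langle\Gamma^{-1}\rangle=T\,1-\tau\langle\nabla U\otimes\nabla U\rangle. \tag{10}$$

The first two terms of (8) thus equal $T\sum_i\langle\Gamma^{-1}_{i\alpha,i\beta}\rangle$. This is the active term of Ref. [2] with the full inverse matrix. No inversion is needed to evaluate it.

## IV. Statistical mechanical approach

The function $E$ is stationary at $X$, so the shift of the minimiser does not contribute to a first derivative of $\Phi$. Appendix A shows that, for any family that is $C^1$ where finite and satisfies $|\partial_\lambda E|\le C(1+E)$,

$$\partial_\lambda F=\langle\partial_\lambda E\rangle. \tag{11}$$

If $\lambda$ enters only the potential, then $\partial_\lambda F=\langle\partial_\lambda U\rangle$. Every generalised force, computed with the *bare* potential, is therefore a derivative of $F$.

### A. Statistical pressure

Deform the walls and the periodic cell by a linear map $1+\epsilon$. Rescale both $x$ and $y$ by the same map. The integration volume gains the factor $\det(1+\epsilon)^N$, and

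$$E_\epsilon=\sum_iu(\mathbf r_i)+\sum_{i<j}w\big((1+\epsilon)\mathbf r_{ij}\big)+\sum_i\frac{|(1+\epsilon)(\mathbf r_i-\mathbf y_i)|^2}{2\tau}.$$

By (3) this family satisfies the hypothesis of (11). Using (5), we obtain

$$\frac{\partial F}{\partial\epsilon_{\alpha\beta}}\Big|_{\epsilon=0}=-\Pi_{\alpha\beta}. \tag{12}$$

An isotropic dilation gives $p_t\equiv-\partial F/\partial V=p_v$.

### B. Statistical surface tension

Consider planar interfaces normal to $z$, of total area $A$, and a radial $w$. The strain that stretches the $x$ axis and compresses the $z$ axis equally changes $A$ at fixed volume. By (12), the tension $\gamma=\partial F/\partial A$ satisfies $\gamma A=\Pi_{zz}-\Pi_{xx}$, that is,

$$\gamma A=\Big\langle\sum_{i<j}\frac{x_{ij}^2-z_{ij}^2}{r_{ij}}\,w'(r_{ij})\Big\rangle+\tau\Big\langle\sum_i\big[(\partial_{ix}U)^2-(\partial_{iz}U)^2\big]\Big\rangle. \tag{13}$$

The first term is that of Kirkwood and Buff [16]. The second is the complete active correction. Expanding it through (10) recovers the first-order formula of Ref. [2].

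## V. Distribution functions approach

Following Irving and Kirkwood [17], let $\delta_{[\mathbf a,\mathbf b]}(\mathbf r)=\int_0^1dt\,\delta(\mathbf r-\mathbf a-t(\mathbf b-\mathbf a))$. Define

$$p_{\alpha\beta}(\mathbf r)=\Big\langle T\delta_{\alpha\beta}\sum_i\delta(\mathbf r-\mathbf y_i)-\tau\sum_i\partial_{i\alpha}U\,\partial_{i\beta}U\,\delta_{[\mathbf r_i,\mathbf y_i]}-\sum_{i<j}r_{ij,\beta}\,\partial_\alpha w\,\delta_{[\mathbf r_i,\mathbf r_j]}\Big\rangle. \tag{14}$$

Its integral over space is $\Pi_{\alpha\beta}$.

Let $\mathbf s(\mathbf r)$ be a bounded $C^1$ displacement field with bounded gradient, and take $S_i=\mathbf s(\mathbf y_i)$ in (7). Write $\mathbf s(\mathbf y_i)-\mathbf s(\mathbf r_i)$ and $\mathbf s(\mathbf r_i)-\mathbf s(\mathbf r_j)$ as line integrals of $\nabla\mathbf s$. With $\rho(\mathbf r)$ the density of the positions $\mathbf r_i$, this gives

$$\int\rho\,\mathbf s\cdot\nabla u=\int p_{\alpha\beta}\,\partial_\beta s_\alpha,\qquad\text{that is,}\qquad \partial_\beta p_{\alpha\beta}=-\rho\,\partial_\alpha u. \tag{15}$$

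This is the hydrostatic balance, with no closure or expansion.

Now displace the external potential, $u(\mathbf r)\to u(\mathbf r-\lambda\mathbf s(\mathbf r))$. Equations (11) and (15) give

$$\partial_\lambda F=-\int\rho\,\mathbf s\cdot\nabla u=-\int p_{\alpha\beta}\,\partial_\beta s_\alpha. \tag{16}$$

The right side is the work of deformation of Baus and Lovett [18]. In planar geometry, (15) shows that $p_{zz}$ is constant between the walls and equals the force per unit wall area. Also, $\int(p_{zz}-p_{xx})\,d\mathbf r$ equals (13). We have proved the following.

**Result 1.** *For every $N$ and every $\tau>0$, the virial, the free-energy derivative and the integrated mechanical stress give the same tensor $\Pi$, and hence the same pressure and surface tension. The work of a local deformation equals the change of $F$.*

## VI. Equation of state

At finite size the pressure still depends on the wall. Consider a cube of side $L$ with

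$$u(\mathbf r)=\sum_\alpha\big[b(r_\alpha)+b(L-r_\alpha)\big]. \tag{17}$$

Here $b$ is convex, zero on $[0,\infty)$ and positive on $(-\infty,0)$, with $|s\,b'(s)|\le C(1+b(s))$. The force per unit area on the walls is $p_w=-\langle\partial_LU\rangle/(dL^{d-1})$. By (11), it equals $-\partial F/\partial V$ when the walls are moved rigidly.

**Result 2.** *Fix any $\tau>0$ and $\rho>0$, and let $N,L\to\infty$ with $N/V\to\rho$. Then $F/N$ converges to $\psi(1/\rho)$, where $\psi$ is convex, continuously differentiable and independent of $b$. Moreover,*

$$\lim p_w=\lim p_v=\lim p_t=-\psi'(1/\rho). \tag{18}$$

The proof is in Appendix B. It adapts classical equilibrium methods [19] to the many-body energy $\Phi$, which is not a sum of pair terms. The limiting pressure is continuous and non-decreasing in $\rho$. Loops or jumps of the pressure, such as those found with pairwise closures [6], cannot occur for the free energy (6).

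## VII. The dynamics without approximation

We return to (1), in units where $T=1$, and put $a=T_a/T\in(0,1]$. In this section $N$ is fixed, and we assume that

$$U\text{ is smooth,}\quad\text{its derivatives of order}\ge2\text{ are bounded,}\quad x\cdot\nabla U\ge c|x|^2-C. \tag{19}$$

Let $\mathcal P$ be the class of smooth functions that are polynomially bounded together with each derivative. We write $\langle\cdot\rangle_\tau$ for the average in any stationary state of (1). The symbols $\langle\cdot\rangle_0$, Cov and Var refer to the Boltzmann density $P_0\propto e^{-U}$. The variation under $U\to U+tf$ is denoted by $\delta_f$.

### A. Forces through second order

Put $H=\nabla\nabla U$, $q=|\nabla U|^2/2$ and $\mathcal L=\Delta-\nabla U\cdot\nabla$. Define

$$F^{(2)}=-\ln\int e^{-U}-a\tau\langle q\rangle_0+\frac{a^2\tau^2}{2}\big[\langle\nabla q\cdot\nabla U\rangle_0-\mathrm{Var}\,q\big]+\frac{a(2-a)\tau^2}{4}\langle\mathrm{Tr}H^2\rangle_0, \tag{20}$$

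$$\nu(f)=\langle H^2:\nabla\nabla\varphi\rangle_0,\qquad\text{where}\quad\mathcal L\varphi=f-\langle f\rangle_0. \tag{21}$$

**Result 3.** *For every $f\in\mathcal P$,*

$$\langle f\rangle_\tau=\delta_fF^{(2)}+a\tau^2\nu(f)+O(\tau^3). \tag{22}$$

*The error is uniform over families of $U$ and $f$ with common bounds.*

The proof is in Appendix C. Second-order expansions of the distribution are known [9,10]. What (22) adds is the separation, in any dimension, into a free energy and one remaining term.

With $f=\partial_\lambda U$, Eq. (22) gives every generalised force. In particular, a free energy generates all the true forces to first order. The first three terms of (20) are the Taylor polynomial of the UCNA free energy, with $\tau$ replaced by $a\tau$. This replacement is needed whenever $T_t>0$.

### B. Failure of the Maxwell relations

For a closed loop of potentials, (22) gives the quasistatic work

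$$\mathcal W=\oint\langle dU\rangle_\tau=a\tau^2\oint\nu(dU)+O(\tau^3). \tag{23}$$

If $\oint\nu\ne0$, no function of the parameters generates the forces with error $o(\tau^2)$. The local obstruction is the curvature $\Omega(g,f)=\delta_g\nu(f)-\delta_f\nu(g)$.

**Result 4.** *If $U$ is not a quadratic polynomial, there are smooth compactly supported $f,g$ with $\Omega(g,f)\neq0$. Hence there are arbitrarily small loops around $U$ on which the work is of exact order $\tau^2$.*

The proof is in Appendix D. It uses general many-body perturbations. The next result shows that moving the walls of a box is already enough.

### C. Pressure and surface tension in a rectangular box

Take $d\ge2$, $N\ge2$, and the walls (17) with independent sides $L_\alpha$. Let $b$ be smooth and convex, zero on $[0,\infty)$, with $b''$ a positive constant far on the negative axis. The particles have Gaussian cores, $w=\varepsilon e^{-|\mathbf r|^2/\sigma^2}$. The volume is $V=\prod_\alpha L_\alpha$ and the wall area is $A=2V\sum_\alpha L_\alpha^{-1}$.

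Put $G(s)=e^{-s^2/\sigma^2}$, $\omega=G*e^{-b}$ and $m(s)=\int_{-\infty}^se^{-b}$, and define

$$I=\int_{-\infty}^0\Big[m\,\omega'\,b''^2+2\omega''b''\,(e^{-b}+m\,b')\Big]ds. \tag{24}$$

**Result 5.** *Let the sides traverse the loop $\ell\mathcal C$, where $\mathcal C$ is a fixed loop of positive side lengths. Then*

$$\mathcal W=a\tau^2\big[\varepsilon\mathcal K+O(\varepsilon^2)\big]+O(\tau^3), \tag{25}$$

*where, as $\ell\to\infty$,*

$$\mathcal K=-\frac{N(N-1)}2\,(\sqrt\pi\,\sigma)^{d-1}\,I\oint\frac{dA}{V^2}+o(\ell^{-d-1}). \tag{26}$$

*For every such wall, $I>0$ when $\sigma$ is large enough.*

The proof is in Appendix E. The functions $V$ and $A$ are independent unless all sides are equal, so loops with $\oint dA/V^2\ne0$ exist. Choose such a loop and a large $\sigma$, then $\ell$ large, and then $\varepsilon$ small. The work is then a non-zero multiple of $\tau^2$, up to $O(\tau^3)$.

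A relation $dF=-p\,dV+\gamma\,dA$ would instead give zero work. In (26) the anomaly appears as a wall tension proportional to $\tau^2\varepsilon\rho^2$, without the matching term in the pressure that the Maxwell relation requires.

## VIII. Conclusions

Within the UCNA, the agreement found in Ref. [2] is exact. It holds at every persistence time, locally as well as globally, and it leads to a wall-independent equation of state. The discrepancies of Refs. [6,7] therefore come from the further approximations made there.

The full dynamics shares this property to first order in $\tau$. At second order the functional $\nu$ prevents any free energy from generating both the pressure and the wall tension. This is compatible with a bulk equation of state [1], since a function of the density alone can always be integrated.

Two limitations remain. When $\Gamma$ is indefinite, Results 1 and 2 concern the prescription (6), and we make no claim about its accuracy at large $\tau$. The error bounds in Results 3–5 are not uniform in $N$.

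## References

1. A. P. Solon et al., Nat. Phys. **11**, 673 (2015); Phys. Rev. Lett. **114**, 198301 (2015).
2. U. Marini Bettolo Marconi, C. Maggi and S. Melchionna, arXiv:1603.05291.
3. P. Jung and P. Hänggi, Phys. Rev. A **35**, 4464 (1987).
4. C. Maggi, U. Marini Bettolo Marconi, N. Gnan and R. Di Leonardo, Sci. Rep. **5**, 10742 (2015).
5. U. Marini Bettolo Marconi, C. Maggi and M. Paoluzzi, arXiv:1705.02481.
6. R. Wittmann, U. Marini Bettolo Marconi, C. Maggi and J. M. Brader, arXiv:1702.00337.
7. R. Wittmann, F. Smallenburg and J. M. Brader, arXiv:1812.08665.
8. É. Fodor et al., Phys. Rev. Lett. **117**, 038103 (2016).
9. D. Martin et al., Phys. Rev. E **103**, 032607 (2021).
10. D. Martin and T. Arnoulx de Pirey, arXiv:2009.13476.
11. T. Ekeh, M. E. Cates and É. Fodor, arXiv:2002.05932.
12. G. Li and Z. C. Tu, arXiv:2606.03205.
13. J.-J. Moreau, Bull. Soc. Math. France **93**, 273 (1965).
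14. M. Pereyra, Stat. Comput. **26**, 745 (2016).
15. Y. Fily, Y. Kafri, A. P. Solon, J. Tailleur and A. Turner, J. Phys. A **51**, 044003 (2018).
16. J. G. Kirkwood and F. P. Buff, J. Chem. Phys. **17**, 338 (1949).
17. J. H. Irving and J. G. Kirkwood, J. Chem. Phys. **18**, 817 (1950).
18. M. Baus and R. Lovett, Phys. Rev. A **44**, 1211 (1991).
19. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969); Commun. Math. Phys. **18**, 127 (1970).
20. S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993).

## Appendix A: Derivative of the free energy

This is the usual envelope argument. Fix $y$ at which the minimiser $X$ for $\lambda=0$ is unique. Minimisers $x_\lambda$ stay bounded as $\lambda\to0$, and their limit points minimise $E_0$. Thus $x_\lambda\to X$. Moreover,

$$E_\lambda(x_\lambda,y)-E_0(x_\lambda,y)\le\Phi_\lambda(y)-\Phi_0(y)\le E_\lambda(X,y)-E_0(X,y).$$

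Dividing by $\lambda$ gives $\partial_\lambda\Phi=\partial_\lambda E(X,y)$.

The bound on $\partial_\lambda E$ and Gronwall's lemma give $e^{-C|\lambda|}\le(1+\Phi_\lambda)/(1+\Phi_0)\le e^{C|\lambda|}$. The difference quotients of $e^{-\Phi_\lambda/T}$ are therefore bounded by $C(1+\Phi_0)e^{-\Phi_0/2T}$, which is integrable. Dominated convergence proves (11).

## Appendix B: The thermodynamic limit

**Hard container.** For a cube $\Lambda$, let $Q(\Lambda,n)$ be defined by (4) and (6) for $n$ particles, with $u=0$ and both $x$ and $y$ restricted to $\Lambda^n$. It has three properties.

(i) $Q\le|\Lambda|^n/n!\le e^{|\Lambda|}$, because $w\ge0$.

(ii) If the cubes $\Lambda_j\subset\Lambda$ are at mutual distance at least $R$, then $Q(\Lambda,\sum n_j)\ge\prod_jQ(\Lambda_j,n_j)$. Indeed, the separate minimisers together form a trial configuration.

(iii) If $n+1\le\bar\rho|\Lambda|$, then $Q(\Lambda,n+1)\ge\kappa Q(\Lambda,n)$, with $\kappa=\kappa(\bar\rho)>0$.

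To prove (iii), keep the minimiser of the first $n$ particles and put $\mathbf r_{n+1}=\mathbf y_{n+1}=\mathbf r$. Choose $\delta$ so that a ball of radius $\delta$ has volume at most $1/(2\bar\rho)$. The points at distance at least $\delta$ from all particles fill at least half of $\Lambda$. On this set the mean added energy is at most $K=2\bar\rho\int_{|\mathbf r|\ge\delta}w$. Jensen's inequality gives (iii) with $\kappa=e^{-K/T}/(2\bar\rho)$.

**Existence and convexity.** Let $s_\pm(\rho)$ be the upper and lower limits of $|\Lambda|^{-1}\ln Q$ as $|\Lambda|\to\infty$ and $n/|\Lambda|\to\rho$. They are finite by (i) and (iii).

Let $\rho=t\rho_1+(1-t)\rho_2$ and $\eta>0$. For $j=1,2$, choose a large cube $\Lambda_j$ whose density is within a factor $1\pm\eta$ of $\rho_j$, and for which $|\Lambda_j|^{-1}\ln Q\ge s_+(\rho_j)-\eta$. Centre it in a cubic cell of volume $(1+2\eta)|\Lambda_j|$. For large $\Lambda_j$ the margin exceeds $R$.

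Tile a fraction $t$ of a much larger cube $\Lambda$ with cells of the first kind, and the rest with cells of the second kind. The cells hold fewer particles than required, with a deficit $O(\eta)|\Lambda|$. Apply (ii), and insert the missing particles by (iii). Letting $\eta\to0$ gives

$$s_-(\rho)\ge t\,s_+(\rho_1)+(1-t)\,s_+(\rho_2).$$

Thus $s_+=s_-\equiv s$, and $s$ is concave.

**Soft walls.** With $\Lambda=[0,L]^d$, we have $Z\ge Q(\Lambda,N)$. Let $\Lambda'$ be $\Lambda$ enlarged by $\sqrt L$ on each side. Linear growth of $b$ implies

$$u(\mathbf r)+|\mathbf r-\mathbf y|^2/2\tau\ge c\,[\mathrm{dist}(\mathbf r,\Lambda)+\mathrm{dist}(\mathbf y,\Lambda)]-C.$$

If $\mathbf r$ or $\mathbf y$ lies outside $\Lambda'$, the right side is at least

$$e(\mathbf y)=\tfrac c2[\sqrt L+\mathrm{dist}(\mathbf y,\Lambda)]-C,$$

and $\zeta=\int e^{-e(\mathbf y)/T}d\mathbf y\to0$ as $L\to\infty$.

In the minimising configuration, drop the interactions of all such particles. This lowers the energy because $w\ge0$. Summing over the possible sets of these particles, and using (iii),

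$$Z\le\sum_kQ(\Lambda',N-k)\frac{\zeta^k}{k!}\le Q(\Lambda',N)\,e^{\zeta/\kappa}.$$

Hence $F/N\to\psi(1/\rho)=-Ts(\rho)/\rho$ for every wall. Concavity of $s$ makes $\psi$ convex.

**Bounds on averages.** Jensen's inequality gives $\langle\Phi\rangle\le2T\ln[Z(2T)/Z(T)]\le CN$.

Next, divide space into cubes so small that $w\ge w_0>0$ for any pair in the same cube. If $n_k$ are the occupation numbers, the number of pairs within distance $2R$ is at most $C\sum_kn_k^2\le C(N+U)$. Its mean is therefore $O(N)$.

**Wall pressure.** Let $\pi$ be the nearest-point projection onto $\Lambda$, and put $S_\epsilon(\mathbf r)=\mathbf r+\epsilon\pi(\mathbf r)$ for $|\epsilon|\le1/2$. This bijection stretches the interior to side $(1+\epsilon)L$ and preserves the wall energy exactly.

In $Z$ for the stretched box, substitute $y\to S_\epsilon y$ and use $S_\epsilon X(y)$ as a trial minimiser. Jensen's inequality gives

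$$F((1+\epsilon)L)\le F(L)+\big\langle E_{(1+\epsilon)L}(S_\epsilon x,S_\epsilon y)-E_L(x,y)-Tk(y)\ln(1+\epsilon)\big\rangle,$$

where $k(y)\le dN$ counts the coordinates of $y$ in $(0,L)$.

The map $\pi$ is 1-Lipschitz. By (3) and the bounds on averages, the last bracket is a linear function of $\epsilon$ plus a remainder of at most $CN\epsilon^2$. The inequality is an equality at $\epsilon=0$, and $F$ is differentiable. The linear coefficient is therefore $L\,\partial_LF=-dVp_w$, so

$$F((1+\epsilon)L)\le F(L)-\epsilon\,dVp_w+CN\epsilon^2.$$

Taking $\epsilon=\pm1/2$ shows that $p_w$ is bounded. Any limit point $p_*$ satisfies

$$\psi\big((1+\epsilon)^d/\rho\big)\le\psi(1/\rho)-\epsilon\,d\,p_*/\rho+C\epsilon^2.$$

The one-sided derivatives thus obey $\psi'_+\le-p_*\le\psi'_-$. Convexity gives $\psi'_-\le\psi'_+$, so all three are equal. A differentiable convex function is $C^1$.

**Virial pressure.** From (9) and (17),

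$$p_v-p_w=\frac1{dV}\Big\langle\sum s\,b'(s)\Big\rangle,$$

where $s$ runs over all $r_{i\alpha}$ and $L-r_{i\alpha}$. For each $\eta>0$ we have $0\le s\,b'(s)\le\eta+C_\eta b(s)$.

Using $X$ as a trial minimiser for the wall $b/2$ gives $\langle\sum_iu(\mathbf r_i)\rangle\le2(F_b-F_{b/2})$. This is $o(V)$, because $\psi$ does not depend on the wall. Hence $p_v-p_w\to0$. Since $p_t=p_v$, Result 2 follows.

## Appendix C: Expansion of the full dynamics

**Poisson equation.** Under (19), $1+|x|^{2k}$ is a Lyapunov function for $\mathcal L$. The Harris–Meyn–Tweedie theorem [20] then gives

$$|e^{t\mathcal L}f-\langle f\rangle_0|\le Ce^{-ct}(1+|x|^{2k})\qquad\text{if }|f|\le1+|x|^{2k}.$$

Integration over $t$ gives a polynomially bounded solution $\varphi$ of (21). Interior elliptic estimates on balls of radius $1/(1+|x|)$ show that $\varphi\in\mathcal P$. These bounds depend only on the bounds assumed for $U$ and $f$.

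**Moments.** The variable $y=x+\tau v$ obeys $\dot y=-\nabla U(x)+\sqrt2\,\eta''$, with $\eta''$ a unit white noise. By (19),

$$y\cdot\nabla U(x)\ge c|y|^2/2-C-C\tau^2|v|^2.$$

The stationary components of $v$ are Gaussian with variance $a/\tau$. Itô's formula therefore bounds every moment of $y$, and hence of $x$, uniformly for $\tau\le1$. These bounds also give the existence of a stationary state.

**Hierarchy.** For a tensor field $\Theta(x)\in\mathcal P$ of rank $k$, let $M_k[\Theta]$ be the stationary mean of its contraction with the $k$th Wick power of $v$. Only the symmetric part of $\Theta$ contributes. Put $\mathcal D=\mathcal L-a\Delta$, acting componentwise.

The $k$th Wick power is an eigenfunction of the generator of $v$, with eigenvalue $-k/\tau$. Stationarity gives $M_0[\mathcal D\varphi]+M_1[\nabla\varphi]=0$ and, for symmetric $\Theta$ and $k\ge1$,

$$M_k[\Theta]=aM_{k-1}[\nabla\cdot\Theta]+\frac\tau k\big(M_k[\mathcal D\Theta]+M_{k+1}[\nabla\Theta]\big). \tag{C1}$$

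Cauchy–Schwarz gives $M_k=O(\tau^{-k/2})$. By induction on $j$, Eq. (C1) improves this to $O(\tau^{-\max(k-j,0)/2})$. Hence every $M_k$ is $O(1)$, and $M_k[\Theta]=a^k\langle(\nabla\cdot)^k\Theta\rangle_\tau+O(\tau)$.

Substituting this in (C1) gives

$$M_1[S]=a\langle\nabla\cdot S\rangle_\tau+a\tau\langle\nabla\cdot\mathcal LS\rangle_\tau+O(\tau^2),$$

$$M_2[\nabla\nabla\varphi]=aM_1[\Delta\nabla\varphi]+\tfrac12a^2\tau\langle\nabla\nabla:\mathcal L\nabla\nabla\varphi\rangle_\tau+O(\tau^2).$$

One more substitution, with $\mathcal L\varphi=f-\langle f\rangle_0$ and $Y=\nabla\cdot\mathcal L\nabla\varphi$, gives

$$\langle f\rangle_\tau=\langle f\rangle_0-\Big\langle a\tau Y+a\tau^2\nabla\cdot\mathcal L^2\nabla\varphi+\tfrac12a^2\tau^2\nabla\nabla:\mathcal L\nabla\nabla\varphi\Big\rangle_\tau+O(\tau^3). \tag{C2}$$

This holds for every $f\in\mathcal P$, so it can be iterated.

**First order.** In the remaining appendices, plain brackets mean $\langle\cdot\rangle_0$. Put $B=\Delta U-q$ and $J=\nabla q\cdot\nabla U$. We use the symmetry of $\mathcal L$ and the identities

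$$\langle\nabla\cdot S\rangle=\langle\nabla U\cdot S\rangle,\qquad\langle\nabla\nabla:\Theta\rangle=\langle(\nabla U\nabla U-H):\Theta\rangle,$$

$$\langle\nabla g\cdot\nabla\varphi\rangle=-\mathrm{Cov}(g,f),\qquad\mathcal L\nabla\varphi=\nabla f+H\nabla\varphi,\qquad\mathcal L\nabla U=\nabla B.$$

They give $\langle Y\rangle=\langle\nabla B\cdot\nabla\varphi\rangle=-\mathrm{Cov}(B,f)$. Also,

$$\delta_f\langle q\rangle=\langle\Delta f\rangle-\mathrm{Cov}(q,f)=-\mathrm{Cov}(B,f).$$

The coefficient of $\tau$ in (C2) is thus $a\,\mathrm{Cov}(B,f)=-a\,\delta_f\langle q\rangle$, as required.

**Second order.** Applying the first-order result to $Y$, the coefficient of $\tau^2$ is $aC_1+a^2C_2$, where

$$C_1=-\langle\nabla B\cdot(\nabla f+H\nabla\varphi)\rangle,\qquad C_2=-\mathrm{Cov}(B,Y)-\tfrac12\langle\nabla\nabla:\mathcal L\nabla\nabla\varphi\rangle.$$

Write $\mathsf h=\mathrm{Tr}H^2$. Since $\nabla\cdot H^2=H\nabla\Delta U+\nabla\mathsf h/2$, integration by parts gives

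$$\nu(f)=-\langle H\nabla B\cdot\nabla\varphi\rangle+\tfrac12\mathrm{Cov}(\mathsf h,f),\qquad\delta_f\langle\mathsf h\rangle=-2\langle\nabla B\cdot\nabla f\rangle-\mathrm{Cov}(\mathsf h,f). \tag{C3}$$

Therefore $C_1=\nu(f)+\tfrac12\delta_f\langle\mathsf h\rangle$.

For $C_2$, use $\nabla\nabla:\mathcal L\nabla\nabla\varphi=\Delta Y+\nabla\nabla:(H\nabla\nabla\varphi)$ and $\langle B\rangle=\langle q\rangle$. This gives

$$C_2=\langle q\rangle\langle Y\rangle-\tfrac12\langle Y\Delta U\rangle-\tfrac12\langle\nabla q\cdot(\nabla\nabla\varphi)\nabla U\rangle+\tfrac12\nu(f).$$

Here $Y=\Delta f+\nabla\cdot(H\nabla\varphi)$, and two further integrations by parts give

$$-\langle\Delta U\,\nabla\cdot(H\nabla\varphi)\rangle=\langle(H\nabla\Delta U-\Delta U\nabla q)\cdot\nabla\varphi\rangle,$$

$$-\langle\nabla q\cdot(\nabla\nabla\varphi)\nabla U\rangle=\langle(\nabla(J-q^2)-H\nabla q+\Delta U\nabla q)\cdot\nabla\varphi\rangle.$$

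Their sum is $\langle H\nabla B\cdot\nabla\varphi\rangle-\mathrm{Cov}(J-q^2,f)$. By (C3), the terms in $\nu$ cancel:

$$C_2=\langle q\rangle\,\delta_f\langle q\rangle-\tfrac12\langle\Delta U\Delta f\rangle-\mathrm{Cov}\big(\tfrac12J-\tfrac12q^2-\tfrac14\mathsf h,\;f\big).$$

Finally, the explicit variation of $J/2-q^2/2-\mathsf h/4$ has mean

$$\big\langle\nabla q\cdot\nabla f-q\nabla U\cdot\nabla f+\tfrac12(\nabla U\nabla U-H):\nabla\nabla f\big\rangle=-\langle q\Delta f\rangle+\tfrac12\langle\Delta^2f\rangle=-\tfrac12\langle\Delta U\Delta f\rangle.$$

Hence $C_2=\delta_f\big[\tfrac12\langle J\rangle-\tfrac12\mathrm{Var}\,q-\tfrac14\langle\mathsf h\rangle\big]$. Together with $C_1$, this proves (22).

## Appendix D: Curvature of the work

Let $h\in\mathcal P$ be the zero-mean solution of $\mathcal Lh=P_0^{-1}\nabla\nabla:(P_0H^2)$. Then $\nu(f)=\langle hf\rangle$.

Under $U\to U+tg$, the generator becomes $\mathcal L-t\nabla g\cdot\nabla$. The new Poisson solution is $\varphi$ plus $t$ times the new solution with source $\nabla g\cdot\nabla\varphi$. Iterating once and using the uniform bounds of Appendix C gives an expansion of $\nu(f)$ with error $O(t^2)$. Its linear term is

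$$\delta_g\nu(f)=-\mathrm{Cov}(g,H^2:\nabla\nabla\varphi)+2\langle\mathrm{Tr}(H\,\nabla\nabla g\,\nabla\nabla\varphi)\rangle+\langle h\,\nabla g\cdot\nabla\varphi\rangle. \tag{D1}$$

Choose $f=\mathcal L\varphi$ and $g=\mathcal L\tilde\varphi$, where $\varphi=\chi\cos(k\cdot x)$, $\tilde\varphi=\chi\sin(k\cdot x)$, and $\chi$ is smooth with compact support. The first and third terms of (D1) are $O(|k|^4)$, and so are the corresponding terms of $\delta_f\nu(g)$.

The middle term is $2\langle g\,\mathcal Q\varphi\rangle$, where $\mathcal Q$ is a symmetric operator with principal part $H_{ij}\partial_i\partial_j\Delta$. Thus

$$\Omega(g,f)=2\langle\varphi\,[\mathcal Q,\mathcal L]\,\tilde\varphi\rangle+O(|k|^4).$$

The commutator has order five, with principal part $-2(\partial_lH_{ij})\partial_l\partial_i\partial_j\Delta$. Averaging the oscillating factor $\cos^2(k\cdot x)$ gives

$$\Omega(g,f)=-2|k|^2\big\langle\chi^2\,(k\cdot\nabla)^3U\big\rangle+O(|k|^4).$$

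If $U$ is not quadratic, there are a direction of $k$ and a small ball on which $(k\cdot\nabla)^3U$ has a strict sign. Support $\chi$ in that ball. Then $\Omega\ne0$ for large $|k|$.

On a square loop of side $t$ in the directions $g$ and $f$, we have $\oint\nu=t^2\Omega+O(t^3)$. This proves Result 4.

## Appendix E: Work of a cycle of the box

Write $U=U_0+\varepsilon W$, where $W=\sum_{i<j}\prod_\alpha G(r_{i\alpha}-r_{j\alpha})$. At $\varepsilon=0$ the coordinates are independent. Hence $\nu(\partial_{L_\alpha}U_0)$ depends only on $L_\alpha$ and contributes nothing to a loop.

The first correction in $\varepsilon$ is

$$\delta_W\nu(\partial_{L_\alpha}U_0)=\partial_{L_\alpha}\nu(W)+\Omega(W,\partial_{L_\alpha}U_0).$$

Its first term is a total derivative. Thus (25) holds with

$$\mathcal K=\oint\sum_\alpha\Omega(W,\partial_{L_\alpha}U_0)\,dL_\alpha,$$

where $\Omega$ is evaluated at $U_0$.

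**Reduction to one coordinate.** At $U_0$ we have $h=\sum_jh_j(x_j)$. Let $f$ depend only on $x_1$, and let $\bar W(x_1)$ be the mean of $W$ over the other coordinates.

In (D1), the terms containing $h_j$ with $j\ne1$ equal $-\langle h_jW(f-\langle f\rangle)\rangle$, by an integration by parts in $x_1$. The same terms occur in $\delta_f\langle hW\rangle$, so they cancel in $\Omega$. All other terms involve only $\bar W$. Therefore $\Omega(W,f)=\Omega_1(\bar W,f)$, where $\Omega_1$ is the curvature for one coordinate.

**One coordinate.** Let $u(s)=b(s)+b(L-s)$ and $z=\int e^{-u}=L+\text{const}$. The equation for $h$ integrates to

$$e^{-u}h'=(e^{-u}u''^2)',\qquad h=u''^2-\int_0^su'u''^2. \tag{E1}$$

We have changed the additive constant so that $h$ and its variations vanish on $[0,L]$. Since $\nu(f)=\mathrm{Cov}(h,f)$, and third cumulants are symmetric,

$$\Omega_1(g,f)=\mathrm{Cov}(\delta_gh,f)-\mathrm{Cov}(\delta_fh,g).$$

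Take $f=\partial_Lu=-u'\,\mathbb 1_{s>L}$. Then $\langle f\rangle=-1/z$ and $\delta_fh=-h'\,\mathbb 1_{s>L}$. The latter has zero mean by (E1).

Varying (E1) in the direction $g$ and integrating gives $\int_L^\infty e^{-u}(\delta_gh)'=\int_L^\infty e^{-u}g\,h'$. Consequently,

$$\langle f\,\delta_gh\rangle=-\frac1z\int_L^\infty e^{-u}(\delta_gh)'=\langle g\,\delta_fh\rangle.$$

These two terms cancel in $\Omega_1$, leaving

$$\Omega_1(g,\partial_Lu)=\langle\delta_gh\rangle/z.$$

For $s<0$,

$$\delta_gh=2b''g''+\int_s^0(g'b''^2+2b'b''g'').$$

By Fubini's theorem, $\int_{-\infty}^0e^{-b}\delta_gh$ is the integral (24) with $g$ in place of $\omega$. Call it $I_L$ when $g=G*e^{-u}$. This $g$ is symmetric about $L/2$, so the two walls contribute equally and $\Omega_1(g,\partial_Lu)=2I_L/z^2$.

**Assembly.** Put $\mu(L)=z^{-2}\iint G(s-s')\,e^{-u(s)-u(s')}\,ds\,ds'$. For a coordinate in direction $\alpha$,

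$$\bar W=(N-1)\,z^{-1}(G*e^{-u})\prod_{\beta\ne\alpha}\mu(L_\beta)+\text{const}.$$

Summing over the $N$ particles gives

$$\Omega(W,\partial_{L_\alpha}U_0)=\frac{2N(N-1)\,I_{L_\alpha}}{z(L_\alpha)^3}\prod_{\beta\ne\alpha}\mu(L_\beta).$$

As $L\to\infty$, we have $z/L\to1$ and $L\mu\to\sqrt\pi\,\sigma$. Also $I_L\to I$, by dominated convergence. Therefore

$$\mathcal K=2N(N-1)(\sqrt\pi\,\sigma)^{d-1}I\oint\frac1V\sum_\alpha\frac{dL_\alpha}{L_\alpha^2}+o(\ell^{-d-1}).$$

Now $\sum_\alpha dL_\alpha/L_\alpha^2=-\tfrac12d(A/V)$ and $\oint V^{-1}d(A/V)=\tfrac12\oint dA/V^2$. This gives (26).

Finally, $(e^{-b})'$ is a probability density. As $\sigma\to\infty$, the function $\omega'=G*(e^{-b})'$ tends to $1$ pointwise and is bounded by $1$, while $\omega''\to0$ uniformly. Hence

$$I\to\int_{-\infty}^0m\,b''^2\,ds>0,$$

which completes the proof of Result 5.
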